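# The Rate of Information Extraction Under Perfect Privacy Is Uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent observes the component $Y^n$ of a finite memoryless source $(X,Y,U)$. She wants to publish as much information as possible about the useful data $U^n$ while revealing nothing about the private data $X^n$. If the leakage only has to be $o(n)$ bits, the optimal rate has a single-letter characterization. We prove that if the published data must be exactly independent of $X^n$, then no algorithm can approximate the optimal rate, even to within a prescribed number of bits. Perfect privacy therefore has no computable single-letter or finite-letter formula, already for one private variable and one observer. The same holds under maximal leakage and local differential privacy, and for the perfect stealth-secrecy capacity of a wiretap channel. The proof constructs sources for which every nearly optimal filter encodes an approximate solution of a prescribed system of permutation equations.

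**Index Terms.** Data privacy, rate-privacy function, perfect privacy, maximal leakage, single-letter characterization, undecidability.

## I. Introduction

Data that are worth sharing are usually correlated with data that should stay private. A traffic report depends on the driver's location, and a medical measurement depends on the patient's diagnosis. The owner of such data can randomize them before release, and would like to know how much useful information survives.

Asoodeh, Diaz, Alajaji and Linder [1] formalized this question through the rate-privacy function $g_\varepsilon(X;Y)$. It is the largest $I(Y;Z)$ over filters $P_{Z|Y}$ with $I(X;Z)\le\varepsilon$, and it is dual to the privacy funnel [2]. The case $\varepsilon=0$ is called *perfect privacy*. Its positivity is characterized in [1], [3], and Rassouli and Gündüz [4] reduced its evaluation to a linear program. In a standard extension of the model, utility is measured with respect to a third variable $U$, of which $Y$ is a noisy observation [4]–[6].

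These are one-shot results, and a filter that processes a long block can do better. When leakage is measured by normalized mutual information, the asymptotic tradeoff is understood. For $U=Y$ it meets the upper bound of [1], as shown in [7]. For general $U$ it is an instance of the two-channel entropy characterization problem, which has a single-letter solution [8, Ch. 15]. The random coding arguments behind these results do not give exact independence, and to our knowledge the asymptotic rate under perfect privacy has not been characterized. Yu and Tan [9] met the same obstacle for wiretap channels. They determined the perfect stealth-secrecy capacity for full-rank channels and obtained bounds in general.

Several negative results are known for related problems. The one-shot privacy funnel is NP-hard [10]. Exact feasibility questions for network codes and entropy vectors with many variables are undecidable [11]–[13], and so are certain restricted zero-error quantum problems [14]. None of these prevents the approximation of the asymptotic rate of a single classical filter.

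### A. Our Model and Main Contributions

We study the limit $G_0$ of $\frac1n\max I(U^n;Z)$ over filters $P_{Z|Y^n}$ whose output is independent of $X^n$. Our contributions are as follows.

- We prove that $G_0$ cannot be approximated by any algorithm within any fixed additive error (Theorem 1). The theorem also covers maximal leakage and local differential privacy, at every fixed budget per letter.
- We deduce that no computable block length and no effective family of converse bounds determine $G_0$, and that the perfect stealth-secrecy capacity is uncomputable (Corollaries 1 and 2).
- We construct an exactly private filter from a distribution that satisfies only a family of inequalities (Lemma 3). The filter uses rare source symbols to cancel all remaining leakage.
- We prove a rigidity lemma (Lemma 5). If a sub-Gaussian vector of bits is nearly as predictable from a sparse random sample as possible, then it essentially consists of small clusters of equal bits, up to signs.

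The undecidable problem we start from is due to Bowen, Chapman, Lubotzky and Vidick [15], [16]. It is the only deep result we use. Expressing group relations through linear dependencies follows the spirit of [12], [13]. We also use conditioning on random coordinates as in [17], the entropic form of Brascamp–Lieb inequalities [18], and a standard positivity argument for polymer models [19].

### B. Organization

Section II states the main result. Section III builds the sources used in the reduction. Section IV constructs the private filter. Section V proves the converse and completes the reduction. The rigidity lemma is proved in the Appendix.

## II. The Regularized Rate-Privacy Function: Definitions and Main Result

Entropies are in bits, $h_b$ is the binary entropy function, and $[n]=\{1,\dots,n\}$. Let $(X^n,Y^n,U^n)$ be i.i.d. with law $P_{XYU}$ on a finite alphabet. A *filter* is a channel $P_{Z|Y^n}$ with finite output alphabet. Its maximal leakage [20] is
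$$\mathcal L(X^n\to Z)=\log_2\sum_z\max_{x^n}P(z|x^n),$$
where the maximum is over sequences of positive probability. This vanishes exactly when $Z$ is independent of $X^n$. It is at most $n\varepsilon$ under the local differential privacy constraint $P(z|x^n)\le2^{n\varepsilon}P(z|\tilde x^n)$.

**Definition 1.** For $\varepsilon\ge0$, let
$$g^{(n)}_\varepsilon=\sup_{P_{Z|Y^n}:\ \mathcal L(X^n\to Z)\le n\varepsilon}I(U^n;Z),\qquad G_\varepsilon=\lim_{n\to\infty}\frac{g^{(n)}_\varepsilon}{n}.$$

By superadditivity, the limit exists and equals the supremum over $n$. When $U=Y$, the quantity $g_0^{(1)}$ is the function $g_0(X;Y)$ of [1].

**Theorem 1.** *Fix rational numbers $\varepsilon\ge0$ and $\Lambda\ge0$. There is no algorithm that, given a rational distribution $P_{XYU}$, outputs a number in $[G_0-\Lambda,\ G_\varepsilon+\Lambda]$. This remains true when $X$ and $U$ are conditionally independent given $Y$.*

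In particular, $G_0$, $G_\varepsilon$ and the rate under local differential privacy are all uncomputable.

**Corollary 1.** *No computable function of $P_{XYU}$ gives a block length $n$ with $g_0^{(n)}/n\ge G_0-\Lambda$. No algorithm lists, for every source, upper bounds on $G_0$ whose infimum is $G_0$.*

*Proof.* The posteriors of $Y^n$ allowed by perfect privacy form a rational polytope, and $H(U^n|Z=z)$ is concave in the posterior. So $g_0^{(n)}$ is the value of a linear program over the vertices, as in [4], and is computable. Either procedure would then approximate $G_0$. ∎

Now regard $P_{XU|Y}$ as a wiretap channel, with receiver output $U$ and eavesdropper output $X$. Following [9], its *perfect stealth-secrecy capacity* is the largest rate achievable with vanishing error by stochastic encoders for which $X^n$ has law exactly $P_X^n$ given each message.

**Corollary 2.** *The perfect stealth-secrecy capacity cannot be approximated by an algorithm within any fixed additive error.*

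The proof is given at the end of Section V.

## III. Sources That Encode Permutation Constraints

### A. Subgroup Tests and Diagrams

We use the following result. It combines the main theorem of [16] with the reduction from games to subgroup tests in [15], after merging the challenges of the test into one.

**Theorem 2** ([15], [16]). *There is an algorithm that maps a Turing machine $\mathsf M$ to a finite set $\mathcal K$ of words in finitely many generators and their inverses, a family $\mathcal A$ of subsets of $\mathcal K$, and a rational $\lambda>0$, with the following property. Given an assignment of permutations of a finite set to the generators, call a point $x$ accepted if $\{w\in\mathcal K:w(x)=x\}\in\mathcal A$. If $\mathsf M$ halts, there are assignments that reject an arbitrarily small fraction of the points. Otherwise, every assignment rejects at least a fraction $\lambda$.*

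Fix an integer $m$ and put $\Omega_n=[n]\times[m]$. Permutations of $[m]$ act on $\Omega_n$ through the second coordinate.

**Definition 2.** A *diagram* has finitely many *triangles* $\tau$, each with *ports* $0,1,2$. A *position* is a triple $(\tau,j,\omega)$ with $j$ a port and $\omega\in\Omega_n$. A *clustering* partitions the positions into triples, each containing one position from every port of a single triangle. For every *side* $(\tau,j,k)$ with $j\ne k$, it defines a permutation $\sigma_{\tau jk}$ of $\Omega_n$, which sends $\omega$ to $\omega'$ when $(\tau,j,\omega)$ and $(\tau,k,\omega')$ lie in the same triple. The diagram also lists constraints of two kinds.

- A *tie* consists of sides $(\tau,j,k)$ and $(\tau',j',k')$ with $\tau\neq\tau'$, and a permutation $\pi$ of $[m]$. It requires $\sigma_{\tau'j'k'}(\omega)=\pi\sigma_{\tau jk}(\omega)$ for all $\omega$. Two triangles are joined by at most one tie.
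- A *loop* consists of a side $(\tau,j,k)$ and a set $Q\subset[m]$. It requires $\sigma_{\tau jk}(\omega)=\omega$ for all $\omega\in[n]\times Q$.

A *violation* is a constraint together with a point at which it fails.

**Lemma 1.** *From $\mathsf M$ one can compute a finite list of diagrams and a rational $\lambda_1>0$ with the following property. If $\mathsf M$ halts, then for some $n$ some diagram has a clustering without violations. Otherwise, for all $n$, every clustering of every diagram in the list has at least $\lambda_1|\Omega_n|$ violations.*

*Proof.* A *type* is a pair consisting of a set $\mathcal F\in\mathcal A$ and one of $2|\mathcal K|+1$ colors. Let $J$ be the number of types, and fix $m\ge8J/\lambda$. A *layout* gives each type $\iota$ a set $Q_\iota\subset[m]$ of even size, with these sets disjoint and covering at least $(1-\lambda/2)m$ points. Let $\pi_\iota$ move exactly the points of $Q_\iota$. For each type $\iota$ with first component $\mathcal F$, require that
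$$w\ \text{ fixes }[n]\times Q_\iota\quad(w\in\mathcal F),\qquad w\pi_\iota w^{-1}\ \text{ fixes }[n]\times Q_\iota\quad(w\in\mathcal K\setminus\mathcal F),\tag{1}$$
where "fixes" is meant pointwise.

Suppose $\mathsf M$ halts. Take an assignment on $n$ points that rejects at most a fraction $\lambda/4$. Color the points so that $x$ and $w(x)$ get different colors whenever $w\in\mathcal K$ and $w(x)\ne x$. Each accepted point now has a type; let $n_\iota$ be the number of type $\iota$. The sizes $|Q_\iota|=2\lfloor mn_\iota/2n\rfloor$ define a layout. Identify $m$ disjoint copies of the assignment with $\Omega_n$ so that $[n]\times Q_\iota$ consists of points of type $\iota$. For such a point $x$ and $w\notin\mathcal F$, the point $w^{-1}(x)$ has another color, so $\pi_\iota$ fixes it. Thus (1) holds.

Conversely, if $x\in[n]\times Q_\iota$ and $w(x)=x$, then $w\pi_\iota w^{-1}(x)=w\pi_\iota(x)\ne x$. So every point of $[n]\times Q_\iota$ at which (1) holds is accepted. If $\mathsf M$ does not halt, (1) therefore fails on at least a fraction $\lambda/2$ of $\Omega_n$, for every layout and assignment.

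It remains to turn each layout into a diagram. Give each generator its own triangle. Side $01$ represents the generator and side $10$ its inverse. If a side represents $u$, a new triangle and one tie produce a side representing $\pi u$, for any $\pi$. To represent $vu$, copy $u$ and $v$ to new triangles in this way. Then tie the copies to sides $01$ and $12$ of a third new triangle, whose side $02$ represents $vu$. Build every word in (1), and express (1) by loops.

Every solution of (1) gives a clustering without violations. In an arbitrary clustering, each side differs from the word it represents on at most a computable multiple of the number of violations. This gives $\lambda_1$. ∎

### B. Features and Tests

Fix a diagram. A *cell* assigns a sign $a(\tau,j,q)\in\{\pm1\}$ to each port and each $q\in[m]$, subject to $a(\tau,j,q)=a(\tau,k,q)$ for every loop $((\tau,j,k),Q)$ and $q\in Q$. The set $\mathcal D$ of cells is a group under pointwise multiplication.

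The *features* of a cell are its signs $a(\tau,j,q)$ and, for each tie and each $q$, the two products
$$a(\tau,j,q)\,a(\tau',j',q)\qquad\text{and}\qquad a(\tau,k,q)\,a(\tau',k',\pi q).$$
We call the two families of products the two ports of the tie. Triangles and ties are both called *classes*.

Number the classes $r=1,2,\dots$ and put $\zeta_r=100^{-r}$. Give the ports of class $r$ the weights
$$\tfrac13+\zeta_r,\quad\tfrac13+3\zeta_r,\quad\tfrac13-4\zeta_r\quad\text{(triangle)},\qquad\tfrac12+\zeta_r,\quad\tfrac12-\zeta_r\quad\text{(tie)}.$$
Each feature $f$ inherits the weight $p_f>1/4$ of its port. The weights have the following property.

**(W)** A multiset of ports has total weight $1$ if and only if it consists of the ports of one class, each taken once.

Indeed, such a multiset has at most three members, so it consists of three triangle ports or two tie ports. The multiples of the largest $\zeta_r$ present must cancel among themselves, and this requires all ports of class $r$.

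Let $S_0$ be the total weight of the features of a cell, which is $m$ times the number of classes. Let $w$ be $m$ times the number of triangles. Let $b$ be three times the number of features of a cell. Fix a rational $\beta\in(0,1/8)$, to be chosen later, and put $\eta=\beta/(32b^3)$. A *test* is a function on $\mathcal D$ of one of the two forms
$$g(a)=\exp\sum_fp_f\Big(\xi_ff(a)-\tfrac{1+\beta}2\xi_f^2\Big)\ \ \text{with }|\xi_f|\le\eta,\qquad\qquad g(a)=2^w\,1\{a=a_0\}.$$
We call these *weak* and *strong*, respectively. A translate of a test is a test.

The signs of $n$ cells are indexed by positions. Positions forced to be equal by loops count as one *source bit*. Partition the source bits into *blocks*, so that the positions in each block belong to distinct ports of one triangle. Draw an independent uniform sign for each block, and let each source bit be its block's sign times a fixed sign. We call the resulting distribution on $\mathcal D^n$ a *block law*. The uniform distribution is an example.

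**Lemma 2.** *Under every block law, $\mathbb E\prod_{i=1}^ng_i(a_i)\le1$ for all tests $g_1,\dots,g_n$.*

*Proof.* Each block sign occurs in at most $b$ features. Call a block *fixed* if it meets a cell that carries a strong test. The strong tests together contribute at most a factor $\prod2^{\text{(weight of the block in those cells)}-1}$, the product being over fixed blocks. This factor is at most $2^{-1/4}$ for each fixed block that also meets a weakly tested cell, and at most $1$ for the others. The weakly tested features involving such a block contribute at most $e^{b\eta}\le2^{1/4}$. It therefore suffices to bound the weak factors that involve only the remaining, independent, signs.

Up to sign, each of these features is a monomial $x_e$, which is either one block sign or a product of two. The features with the same monomial belong to distinct ports of one class, so their total weight is at most $1$. Write $\sum_fp_f\xi_ff=\sum_ey_ex_e$. Then $|y_e|\le\eta$, and $\sum_ey_e^2\le\sum_fp_f\xi_f^2$ by Cauchy–Schwarz.

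View the monomials as edges of a simple graph on the block signs, with single signs joined to one extra vertex. Expand $e^{yx}=\cosh y\,(1+x\tanh y)$. Only subgraphs with all degrees even have nonzero mean, and each is an edge-disjoint union of cycles. Hence
$$\mathbb E\,e^{\sum_ey_ex_e}\le\exp\Big(\tfrac12\sum_ey_e^2+\sum_{\text{cycles}}\ \prod_{e\in\text{cycle}}|y_e|\Big).$$
Every vertex except the extra one has degree at most $b$, so each edge lies on at most $(2b)^k$ cycles of length $k$. Charge each cycle to its edge with the largest $|y_e|$. The sum over cycles is then at most $\sum_ey_e^2\sum_{k\ge3}(2b)^k\eta^{k-2}\le\frac\beta2\sum_ey_e^2$. ∎

### C. The Source

The source has two more parameters, a small rational $t>0$ and an integer $L\ge2$. Choose a finite, translation-invariant set $\mathcal G$ of nonnegative rational functions on $\mathcal D^L$ with two properties.

- Each $g\in\mathcal G$ is bounded above by a product of $L$ tests, one for each cell.
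- Each product of $L$ weak tests, and each product of $L$ strong tests, is at most $2g$ for some $g\in\mathcal G$.

Such a set is computed by restricting $\xi$ to a fine grid, rounding down, and adding translates. By Lemma 2, every $g\in\mathcal G$ has mean $\bar g\le1$ under the uniform distribution. By translation invariance, $\sum_{g\in\mathcal G}g$ is a constant function. Put
$$c=\frac1{24\,b\,40^b},\qquad\mu=\frac c{(L-1)|\mathcal G|}.$$

**Observable data.** Let $Y=(D,B)$, where $D$ is uniform on $\mathcal D^L$. The *mark* $B$ is independent of $D$. It equals $0$ with probability $1-1/L$, and is otherwise uniform on $\mathcal G$.

**Private data.** If $B\ne0$, then $X=B$. If $B=0$, then $X=g$ with probability $\mu g(D)$ for each $g\in\mathcal G$, and $X=0$ otherwise. These probabilities are valid because $\mu\sum_gg\le c$. We have
$$\Pr(X=g)=\frac{1+c\bar g}{L|\mathcal G|}\le\frac{2\mu}c,\qquad\Pr(B\neq0)\le\Pr(X\ne0)\le\frac2L.\tag{2}$$

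**Useful data.** The variable $U$ shows each feature $f$ of each of the $L$ cells independently with probability $\alpha_f$, and erases it otherwise. Here $\alpha_f$ is rational and $|\alpha_f-(1-e^{-tp_f})|\le t^3/16$.

Let $\mathcal E$ be the erasure pattern of $U^n$. For every filter,
$$I(U^n;Z)=nLh_0-H(U^n|Z,\mathcal E),\tag{3}$$
where $h_0$ is the expected rank of the visible features of one cell, a computable rational number. The threshold in the reduction is
$$\Theta=L\big(h_0-(1-e^{-t})S_0\big).$$

## IV. A Perfectly Private Filter

Given a clustering, the natural filter reveals the products of the signs within each triple. This leaks information about $X^n$. We cancel the leakage by changing the filter on marked letters.

**Lemma 3.** *If the diagram has a clustering without violations for some $n$, then*
$$G_0\ge\Theta-\tfrac14t^3LS_0-b-1.$$

*Proof.* Since the loops hold, the clustering partitions the source bits of $n$ cells into blocks. Use this partition in each of the $L$ layers of $D^n$, so that each source bit becomes a *word* in $\{\pm1\}^L$. Let $z$ list, for each block, the coordinatewise products of its first word with its other words. Let $\mathcal Z$ be the set of values of $z$.

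For a set $A$ of words, let $\rho^z_A$ be their conditional density given $z$, with respect to the uniform distribution. A *piece* is a subset $A$ of a block with $|A|\ge2$. For a piece, put
$$\Psi^z_A=\sum_{A'\subset A}(-1)^{|A\setminus A'|}\rho^z_{A'}.$$
This function has mean zero in each word of $A$, and it averages to zero over $z$.

A *polymer* $\Gamma$ is a nonempty set of pieces from distinct blocks that is connected through shared letters. Let $T(\Gamma)\subset[n]$ be the set of letters it meets, and put $\Psi_\Gamma^z=\prod_{A\in\Gamma}\Psi_A^z$. Blocks have at most three words, so any two pieces of one block intersect. Expanding the product over blocks therefore shows that, for any set $I$ of letters, the density of $(D_i)_{i\in I}$ given $z$ is
$$\rho_I^z=\sum_{\{\Gamma_1,\dots,\Gamma_k\}}\ \prod_l\Psi^z_{\Gamma_l}.\tag{4}$$
The sum is over families of polymers with disjoint supports in $I$, including the empty family.

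For a polymer with support $T$, define a function of $(Y_i)_{i\in T}$ by
$$\widetilde\Psi^z_\Gamma=\begin{cases}\Psi^z_\Gamma(D_T)&\text{if }B_i=0\text{ for all }i\in T,\\[2pt]-c^{|T|}\,\mathbb E_{D'}\big[\Psi^z_\Gamma(D'_T)\prod_{i\in T}B_i(D_i')\big]&\text{if }B_i\ne0\text{ for all }i\in T,\\[2pt]0&\text{otherwise,}\end{cases}$$
where $D'$ is uniform. Let $f_z(y^n)$ be the sum (4) with $I=[n]$ and $\widetilde\Psi$ in place of $\Psi$. We claim that $P(z|y^n)=f_z(y^n)/|\mathcal Z|$ is a perfectly private filter.

*Normalization.* The function $\widetilde\Psi_\Gamma^z$ is linear in $\Psi^z_\Gamma$, and disjoint polymers use different blocks. So every nonempty term averages to zero over $z$.

*Nonnegativity.* Let $\mathcal B$ be the set of marked letters. Only polymers lying entirely inside $\mathcal B$ or entirely outside it contribute, so
$$f_z=\rho^z_{[n]\setminus\mathcal B}\ \Xi(\mathcal B).\tag{5}$$
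Here $\Xi(I)$ is the sum of $\prod_l\widetilde\Psi^z_{\Gamma_l}$ over families with disjoint supports in $I\subset\mathcal B$.

The function $\Psi_\Gamma^z$ is a signed sum of at most $8^{|\Gamma|}$ densities, each a product of block laws over the $L$ layers. By Lemma 2, $|\widetilde\Psi_\Gamma^z|\le c^{|T|}8^{b|T|}$ on marked letters. Each letter shares a block with at most $2b$ others, so it lies in at most $(6b)^k$ connected sets of $k$ letters. Each such set supports at most $5^{bk}$ polymers. By the choice of $c$, for every $i\in\mathcal B$,
$$\sum_{\Gamma:\ i\in T(\Gamma)\subset\mathcal B}2^{|T(\Gamma)|-1}|\widetilde\Psi^z_\Gamma|\le\sum_{k\ge1}2^{k-1}4^{-k}=\tfrac12.$$
We also have the recursion
$$\Xi(I)=\Xi(I\setminus\{i\})+\sum_{\Gamma:\ i\in T(\Gamma)\subset I}\widetilde\Psi^z_\Gamma\,\Xi(I\setminus T(\Gamma)).$$
Induction on $|I|$ now gives $\Xi(I)\ge\frac12\Xi(I\setminus\{i\})>0$.

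*Privacy.* Every likelihood $y\mapsto P(x|y)$ is a linear combination of the constant $1$ and the functions $\ell_g(y)=P(X=g|y)$. We show that $\widetilde\Psi_\Gamma^z$ is orthogonal, under $P_Y^{T}$, to every product of these functions over $T$.

Suppose some factor is the constant $1$. The unmarked part vanishes because $\Psi^z_\Gamma$ has mean zero in that letter. The marked part vanishes for the same reason, since $\sum_gg$ is constant. If instead the factors are $\ell_{g_i}$, the inner product equals
$$\Big[\big((1-1/L)\mu\big)^{|T|}-\big(c/(L|\mathcal G|)\big)^{|T|}\Big]\ \mathbb E\Big[\Psi^z_\Gamma\prod_{i\in T}g_i\Big]=0.$$
Hence $\mathbb E[f_z(Y^n)|X^n]=1$, and $Z$ is independent of $X^n$.

*Utility.* Since the ties hold, the features split into $nLS_0$ groups, each with one feature from every port of a class. By (5), the features of a group that lie in unmarked letters agree up to signs determined by $Z$. A group contains a visible feature with probability at most $1-e^{-t}+t^3/4$. The set $\mathcal B$ has entropy at most $n$, and marked letters contain at most $nb$ features on average. Therefore
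$$H(U^n|Z,\mathcal E)\le n+nb+(1-e^{-t}+t^3/4)\,nLS_0,$$
and (3) completes the proof. ∎

## V. The Converse and Proof of Theorem 1

Fix a filter with $\mathcal L(X^n\to Z)\le n\varepsilon$. Let $F\in\{\pm1\}^N$ list all features of the $nL$ cells, with weights $p_1,\dots,p_N$. Put
$$S=\sum_ip_i=nLS_0,\qquad\langle x,y\rangle=\sum_ip_ix_iy_i,\qquad|x|^2=\langle x,x\rangle.$$

### A. Consequences of Privacy

**Lemma 4.** *Suppose $t^3LS_0\ge c_1:=\ln(8/c)+\varepsilon+2b$. For every $W$ jointly distributed with $(F,Z)$, and every $\xi=\xi(Z,W)\in[-\eta,\eta]^N$,*
$$\mathbb E\Big[\langle\xi,F\rangle-\tfrac{1+\beta}2|\xi|^2\Big]\le(\ln2)\,I(W;F|Z)+t^3S.\tag{6}$$
*Moreover,*
$$H(F|Z)\ge nLw-2t^3S.\tag{7}$$

*Proof.* Put $\ell(z)=\ln\max_{x^n}P(x^n|z)/P(x^n)$. By Jensen's inequality, $\mathbb E\,\ell(Z)\le n\varepsilon$. For any $I\subset[n]$ and any $g_i\in\mathcal G$, (2) gives
$$\mathbb E\Big[\prod_{i\in I}1\{B_i=0\}g_i(D_i)\,\Big|\,Z=z\Big]\le\mu^{-|I|}\Pr(X_i=g_i\ \forall i\in I\,|\,z)\le e^{\ell(z)}(2/c)^n.\tag{8}$$

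Take $W$ conditionally independent of $Y^n$ given $(F,Z)$, and let the $g_i$ depend on $(Z,W)$. Apply the inequality $\mathbb E_Q\ln\psi\le(\ln2)D(Q\|P)+\ln\mathbb E_P\psi$. Take $Q$ to be the law of $Y^n$ given $(Z,W,\mathcal B)$, and $P$ its law given $Z$. Take $\psi$ to be the product in (8), with $I$ the set of unmarked letters. Since $H(\mathcal B)\le n$, averaging gives
$$\mathbb E\sum_{i\notin\mathcal B}\ln g_i(D_i)\le(\ln2)\,I(W;F|Z)+n\big(\ln(4/c)+\varepsilon\big).$$

Replacing each $g_i$ by the product of tests that it approximates costs at most $n\ln2$. The logarithm of such a product is at most $Lb$, so by (2) including the marked letters costs at most $2nb$. The total error is at most $nc_1\le t^3S$. Weak tests now give (6). Strong tests with $W=F$ give (7). ∎

### B. Rigidity

Give feature $i$ an independent Poisson clock of rate $p_i$, and reveal $F_i$ when its clock first rings. Let $T_s$ denote the clocks up to time $s$. Let $\Pi_s$ consist of $T_s$ and the revealed values, and put
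$$h(s)=I(\Pi_s;F|Z).$$
This is the entropy of the revealed values given $(Z,T_s)$. Changing the probability of revealing one feature by $\delta$ changes this entropy by at most $\delta$. Since $N\le4S$,
$$H(U^n|Z,\mathcal E)\ge h(t)-t^3S/4.\tag{9}$$

If $F$ consists of independent clusters of equal bits, each of weight $1$, then $h(t)=(1-e^{-t})S$. The next lemma shows that this is essentially the only way to make $h(t)$ so small.

**Lemma 5.** *For rational $\beta\in(0,1/8)$ and $\eta\in(0,\beta]$, one can compute a rational $t\in(0,\beta]$ with the following property. Let the weights lie in $[1/4,1]$. Suppose that $(F,Z)$ satisfies (6) and that*
$$h(t)\le(1-e^{-t}+t^3)S.$$
*Then there is $\theta\le\beta$ for which the conditional covariance matrix $C=\operatorname{Cov}(F\,|\,Z,\Pi_\theta)$ satisfies $\mathbb E\sum_ip_ie_i\le41\beta S$, where*
$$e_i=(1-C_{ii})+\Big|\sum_jp_jC_{ij}^2-1\Big|+\sum_jp_jC_{ij}^2(1-C_{ij}^2).$$

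*Proof.* See the Appendix. ∎

### C. From Filters to Clusterings

**Lemma 6.** *Given a diagram and $\lambda_1>0$, one can compute $\beta$ and $t$ with the following property. If every clustering has at least $\lambda_1|\Omega_n|$ violations, for all $n$, then for every $L$ as in Lemma 4,*
$$G_\varepsilon\le\Theta-\tfrac34t^3LS_0.$$

*Proof.* We take $\beta$ small, as specified below, and take $t$ from Lemma 5. By (3) and (9), it suffices to show that $h(t)>(1-e^{-t}+t^3)S$ for every admissible filter. Suppose this fails, and apply Lemma 5.

Condition on $(Z,\Pi_\theta)$. Call $i$ *good* if $e_i\le\sqrt\beta$. The expected number of other indices is at most $164\sqrt\beta N$. For good $i$, put $\mathcal N(i)=\{j:C_{ij}^2>1/2\}$. Then $i\in\mathcal N(i)$, and
$$1-|C_{ij}|\le8\sqrt\beta\quad(j\in\mathcal N(i)),\qquad\Big|\sum_{j\in\mathcal N(i)}p_j-1\Big|\le3\sqrt\beta.$$
Only finitely many sums of weights lie below $2$. So for small $\beta$ the last sum equals $1$. By (W), $\mathcal N(i)$ then contains exactly one feature from each port of one class.

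For $j\in\mathcal N(i)$, the variance of $F_i-\operatorname{sgn}(C_{ij})F_j$ is at most $16\sqrt\beta$. By the triangle inequality in $L^2$, two intersecting sets $\mathcal N(i)$ and $\mathcal N(i')$ coincide when $\beta$ is small. The product of the means of $F_i$ and $F_j$ has absolute value at most $1-\sqrt{C_{ii}C_{jj}}\le1-|C_{ij}|$. Hence
$$\Pr\big(F_j\ne\operatorname{sgn}(C_{ij})F_i\big)\le1-|C_{ij}|\le8\sqrt\beta.$$

Extend the sets $\mathcal N(i)$ arbitrarily to a partition of all features into groups, each with one feature from every port of a class. The triangle groups form a clustering on $\Omega_{nL}$. Choose a leader in each group, taking a good leader in each $\mathcal N(i)$. Predict the other members from the leader, using the signs above where available. Let $E$ be the vector of prediction errors. Its expected weight is at most $172\sqrt\beta N$. By (7),
$$H(F|Z,\Pi_\theta,E)\ge nLw-\delta N,\qquad\delta:=3\beta+h_b(172\sqrt\beta).\tag{10}$$

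Given $(Z,\Pi_\theta,E)$, the vector $F$ is determined by the $nLw$ leaders of the triangle groups. These leaders satisfy one affine equation over $\mathbb F_2$ for each point of each loop, and one for each tie group.

A loop equation has nonzero linear part whenever the loop is violated at that point. A tie group that pairs the first port at $\omega$ with the second port at $\omega'$ gives an equation in the leaders of
$$(\tau,j,\omega),\quad(\tau',j',\omega),\quad(\tau,k,\omega'),\quad(\tau',k',\pi\omega').$$
Its linear part vanishes only if $\omega'=\sigma_{\tau jk}(\omega)$ and $\pi\omega'=\sigma_{\tau'j'k'}(\omega)$. In that case the tie holds at $\omega$.

So each violation yields a nontrivial equation in at most four variables. Each variable occurs in at most $b'$ equations, where $b'$ depends only on the diagram. At least a fraction $1/(4b')$ of the nontrivial equations therefore have disjoint supports, and each of these lowers the entropy bound $nLw$ by one bit. By (10), the expected number of violations is at most $4b'\delta N\le4b'b\,\delta\,|\Omega_{nL}|$. This is a contradiction once $4b'b\,\delta<\lambda_1$. ∎

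*Proof of Theorem 1.* Given $\mathsf M$, compute the diagrams and $\lambda_1$ from Lemma 1. For each diagram, compute $\beta$ and $t$ from Lemma 6. Then choose $L$ large enough for Lemma 4 and for
$$\tfrac12t^3LS_0>2\Lambda+b+2,$$
and construct the source.

If $\mathsf M$ halts, Lemma 3 shows that one of these sources has $G_0\ge\Theta-\frac14t^3LS_0-b-1$. If $\mathsf M$ does not halt, Lemma 6 shows that all of them have $G_\varepsilon\le\Theta-\frac34t^3LS_0$. The two thresholds are computable and differ by more than $2\Lambda+1$. An algorithm as in the theorem would therefore decide the halting problem. ∎

*Proof of Corollary 2.* A perfectly private filter defines a channel $P_{Y^n|Z}$, each of whose inputs produces the law $P_X^n$ at the eavesdropper. Coding over this channel shows that the capacity is at least $G_0$.

For the converse, let $Z$ be the message of a perfectly stealthy code. The input $Y^n$ need not be i.i.d. However, the proof of Lemma 4 uses only the channel $P_{X|Y}$, the law of $X^n$, and the leakage constraint. Also, (3) holds with "$\le$" for every input law, because the features are linear. By Fano's inequality, the bound of Lemma 6 applies to the capacity. The reduction is then unchanged. ∎

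## VI. Conclusions

Requiring exact rather than asymptotic independence changes the nature of the privacy-utility tradeoff. With vanishing normalized leakage it has a single-letter description. With zero leakage it cannot be computed. The reason is that perfect privacy constrains the posterior even on exponentially rare values of the private data, which normalized mutual information ignores. In our sources those values enforce the inequalities (6) and (7).

The construction uses a useful variable $U$ that differs from the filter's input $Y$. It does not settle the special case $U=Y$, in which $G_0=\lim_ng_0(X^n;Y^n)/n$. Nor does it settle the perfect secrecy capacity of a wiretap channel when the eavesdropper's output law is not prescribed.

## Appendix: Proof of Lemma 5

We first find a time scale on which the posterior mean responds almost linearly to newly revealed bits. We then bound the spectrum of this response, and use a fourth moment to force its entries close to $0$ or $\pm1$.

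**Notation.** Matrices act by $(Ax)_i=\sum_jA_{ij}p_jx_j$. Accordingly, $\operatorname{tr}A=\sum_ip_iA_{ii}$, and $\|A\|^2=\sum_{i,j}p_ip_jA_{ij}^2$ is the squared Hilbert–Schmidt norm. Put
$$M(s)=\mathbb E[F|Z,\Pi_s],\qquad\Delta_{ij}(s)=\mathbb E[F_i|Z,\Pi_s,F_j]-M_i(s).$$
For any function $\psi$,
$$\frac d{ds}\mathbb E\,\psi(M_i)=\sum_jp_j\,\mathbb E\big[\psi(M_i+\Delta_{ij})-\psi(M_i)\big].\tag{11}$$
Let
$$\phi(x)=1-h_b\Big(\frac{1+x}2\Big)=\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)\ln2},\qquad\chi(x)=\tfrac34x^2+\tfrac14x^4.$$
The coefficients of $\phi$ sum to $1$ and the first is below $3/4$. So $\phi(x)\le\chi(x)\le x^2$ on $[-1,1]$. Define the nondecreasing functions
$$R(s)=\mathbb E|M(s)|^2,\qquad\Phi(s)=\sum_ip_i\,\mathbb E\,\phi(M_i(s))\le R(s).$$
Then $R'(s)=\mathbb E\|\Delta(s)\|^2$ and $h'(s)=S-\Phi(s)$.

Put $K=4/\eta$. Let $\gamma$ be a small power of $1/2$, to be fixed in Step 5. Choose $t\le\beta^2/16$ so that
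$$5K^{3/2}\sqrt{s_*}\le\gamma^2,\qquad\text{where }s_*=\gamma^{-\lceil2K/\gamma\rceil}\,t.$$
The symbol $\lesssim$ hides computable factors that depend only on $\beta$ and $\eta$.

**Step 1: Independent samples give almost orthogonal predictions.** Taking $\xi=\frac\eta2\mathbb E[F|Z,W]$ in (6) gives
$$\mathbb E\big|\mathbb E[F|Z,W]\big|^2\le K\big(I(W;F|Z)+t^3S\big).\tag{12}$$
Let $s\ge t^{3/2}$. Since $h(s)\le sS$, we get $R(s)\le2KsS$. Hence $h(2s)\ge2sS-8Ks^2S$.

Let $\Pi'_s$ be a second sample of the same $F$ with independent clocks, and let $M'(s)$ be its posterior mean. The two samples together are equivalent to one at time $2s$. So
$$I(\Pi_s;\Pi_s'|Z)=2h(s)-h(2s)\le8Ks^2S.$$
Draw $F^*$ from the law of $F$ given $(Z,\Pi_s)$, conditionally independently of everything else. Then $(F^*,Z)$ has the law of $(F,Z)$. Applying (12) to it with $W=\Pi_s'$, and using data processing, gives
$$\mathbb E\big|\mathbb E[M(s)|Z,\Pi'_s]\big|^2\le9K^2s^2S.$$
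By Cauchy–Schwarz,
$$w_0(s):=\mathbb E\big|\mathbb E[M(s)|F,Z]\big|^2=\mathbb E\langle M(s),M'(s)\rangle\le5(Ks)^{3/2}S.\tag{13}$$

Predict $F_i$ from both samples by the distribution proportional to $(1+M_iF_i)(1+M_i'F_i)$. Its normalizing factor is $1+M_iM_i'$, and the true posterior has no larger logarithmic loss. Therefore
$$\Phi(2s)\ge2\Phi(s)-w_0(s)/\ln2.\tag{14}$$

**Step 2: Choice of scale.** The hypothesis gives $\int_0^t\Phi\ge(t^2/2-2t^3)S$. So some $u\in[\beta t/4,\,t]$ satisfies $\Phi(u)\ge(1-\beta)uS$. Otherwise the integral would be at most $\big((1-\beta)/2+\beta^2/16\big)t^2S$, which is smaller. Note that $u\ge t^{3/2}$.

At the times $s=\gamma^{-k}u$, for $0\le k\le\lceil2K/\gamma\rceil$, the ratios $R(s)/(sS)$ lie in $[0,2K]$. So one of these times $s\le s_*$, with $k\ge1$, satisfies
$$\frac{R(s)}s\le\frac{R(\gamma s)}{\gamma s}+\gamma S.\tag{15}$$
Fix this $s$. Iterating (14) and using (13) gives
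$$\Phi(s)\ge(1-\beta-2\gamma^2)sS.\tag{16}$$

**Step 3: The response is almost independent of the sample.** Given $(F,Z)$, the vector $M(v)$ is a function of the Poisson process $T_v$. We use its orthogonal chaos expansion [21, Ch. 18]. Let $w_k(v)$ be the expected squared norm of its component of degree $k$, so that $R(v)=\sum_{k\ge0}w_k(v)$. Two standard facts are needed.

- The degree-one kernel is $A(v)=\mathbb E[\Delta(v)|F,Z]$, and $w_1(v)=v\,\mathbb E\|A(v)\|^2$.
- Conditioning on $T_r$, for $r\le v$, restricts each kernel to $[0,r]$. It therefore multiplies $w_k(v)$ by $(r/v)^k$.

Since $M(r)=\mathbb E[M(v)|Z,\Pi_r]$, Pythagoras' theorem gives
$$0\le\mathbb E\big|\mathbb E[M(v)|F,Z,T_r]-M(r)\big|^2=\sum_k(r/v)^kw_k(v)-R(r)\le w_0(v)+\frac rvR(v)-R(r).\tag{17}$$
For $v\in[\gamma s,s]$, use (17) with $r=\gamma s$, together with (15) and the bound $w_0(v)\le\gamma^2sS$. This yields
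$$\frac vsR(s)-R(v)\lesssim\gamma sS.\tag{18}$$
The bound also holds for $v<\gamma s$, because $R(s)\le2KsS$.

Put $A=A(s)$. Apply (17) to the pair of times $(s/2,s)$. With (18), it gives $R(s)-w_1(s)\lesssim\gamma sS$. Apply it to the pair $(v,s)$ and keep only the degree-one component. This gives $v\,\mathbb E\|A(v)-A\|^2\lesssim\gamma sS$. As $\mathbb E\|A\|^2\le2KS$, Cauchy–Schwarz yields
$$\int_0^s\mathbb E\|\Delta(v)-A\|^2dv=R(s)-R(0)-w_1(s)+2\int_0^s\mathbb E\langle A-A(v),A\rangle\,dv\lesssim\gamma^{1/2}sS.$$
Choose $\theta\le\gamma^{1/4}s$ with $\mathbb E\|\Delta(\theta)-A\|^2\lesssim\gamma^{1/4}S$. Then
$$\int_0^s\mathbb E\|\Delta(v)-\Delta(\theta)\|^2dv\lesssim\gamma^{1/4}sS.\tag{19}$$
By (12), we also have $R(\theta)\lesssim\gamma^{1/4}sS$.

**Step 4: The response is a matrix of bounded norm.** Let $C=\operatorname{Cov}(F|Z,\Pi_\theta)$ and $\widehat C_{ij}=C_{ij}F_j$. Since $F_j$ is binary, $\Delta_{ij}(\theta)=C_{ij}F_j/(1+M_j(\theta)F_j)$. Hence
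$$|\Delta_{ij}(\theta)-\widehat C_{ij}|=|M_j(\theta)|\,|\Delta_{ij}(\theta)|.$$

By Pinsker's inequality, the conditional mean of $\Delta_{ij}(v)^2$ is at most twice the mutual information between $F_i$ and $F_j$ under the posterior at time $v$. The sum of these informations over $i$, with weights $p_i$, is the rate at which the expected posterior entropy of $F_j$ decreases. That entropy is at most $1$, so
$$\int_\theta^s\mathbb E\sum_{i,j}p_ip_jM_j(\theta)^2\Delta_{ij}(v)^2\,dv\le2R(\theta).$$
Together with (19), this gives
$$\mathbb E\|\Delta(\theta)-\widehat C\|^2\lesssim\gamma^{1/4}S.\tag{20}$$

Let $P$ be the spectral projection of $C$ onto eigenvalues above $1+4\beta$. We claim that
$$\mathcal T:=\mathbb E\operatorname{tr}(PC)\lesssim\gamma^{1/4}sS.\tag{21}$$
Put $x=P(F-M(\theta))$ and $\kappa=\beta\eta^3/202$. Let $\nu$ be $\sqrt\kappa\,P$ applied to an independent standard Gaussian vector of our inner product space, and put $O=\kappa x+\nu$. Then
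$$(\ln2)\,I(O;F|Z,\Pi_\theta)\le\frac{\kappa\mathcal T}2,\qquad\mathbb E\langle O,F\rangle=\kappa\mathcal T,\qquad\mathbb E|O|^2\le\kappa^2\mathcal T+\frac{\kappa\mathcal T}{1+4\beta}.$$
Let $\xi$ be $O$ with its coordinates clipped to $[-\eta,\eta]$. Then $|\xi|\le|O|$ and
$$|O_i-\xi_i|\le\kappa^2x_i^2/\eta+8\nu_i^4/\eta^3.$$
Since $P_{ii}\le1/p_i\le4$, the conditional fourth moment of $\nu_i$ is $3\kappa^2P_{ii}^2\le12\kappa^2P_{ii}$. So clipping lowers $\mathbb E\langle O,F\rangle$ by at most $100\kappa^2\mathcal T/\eta^3$. Now (6) with $W=(\Pi_\theta,O)$ gives
$$\kappa\mathcal T\Big(\frac12-\frac{1+\beta}{2(1+4\beta)}-\frac{101\kappa}{\eta^3}\Big)\le(\theta+t^3)S.$$
The bracket is at least $\beta/2$, which proves (21).

The martingale $P(M(v)-M(\theta))$ satisfies
$$\int_\theta^s\mathbb E\|P\Delta(v)\|^2dv=\mathbb E|P(M(s)-M(\theta))|^2\le\mathcal T.$$
Since $\|PC\|=\|P\widehat C\|$, (19)–(21) imply
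$$\mathbb E\|PC\|^2\lesssim\gamma^{1/4}S.\tag{22}$$
Put $r_i=\sum_jp_jC_{ij}^2$. The matrix $\bar C=C-PC$ satisfies $\bar C^2\preceq(1+4\beta)C$, and $C_{ii}\le1$. Therefore
$$r_i\le1+4\beta+\sum_jp_j(PC)_{ij}^2.\tag{23}$$

**Step 5: Fourth moments.** The increments $\Delta_{ij}$ have conditional mean zero and are bounded by $2$. So (11) gives
$$\frac d{dv}\sum_ip_i\,\mathbb E\,\chi(M_i)\le\mathbb E\sum_{i,j}p_ip_j\big(\chi(\Delta_{ij})+4|M_i|\Delta_{ij}^2\big).$$
Integrate over $[0,s]$ and replace $\Delta(v)$ by $\widehat C$. On $[-2,2]$, the function $\chi$ is even and satisfies $|\chi(x)-\chi(y)|\lesssim(|x|+|y|)|x-y|$. By (19), (20) and Cauchy–Schwarz, the replacement costs $\lesssim\gamma^{1/8}sS$.

By (22) and (23), the remaining term containing $|M_i|$ is $\lesssim s\sqrt{SR(s)}+\gamma^{1/4}sS\lesssim\gamma^{1/4}sS$. The initial value is at most $R(0)\le Kt^3S\le\gamma sS$. Since $\phi\le\chi$, (16) gives, for sufficiently small $\gamma$,
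$$\mathbb E\Big[\sum_ip_ir_i-\frac14\sum_{i,j}p_ip_jC_{ij}^2(1-C_{ij}^2)\Big]=\mathbb E\sum_{i,j}p_ip_j\chi(C_{ij})\ge(1-2\beta)S.\tag{24}$$
Fix $\gamma$ so that, in addition, $\theta\le\beta$, $R(\theta)\le\beta S$ and $\mathbb E\|PC\|^2\le\beta S$. All these conditions are effective.

By (23), $\mathbb E\sum_ip_i(r_i-1)_+\le5\beta S$. Combining this with (24) yields
$$\mathbb E\sum_ip_i|r_i-1|\le12\beta S,\qquad\mathbb E\sum_{i,j}p_ip_jC_{ij}^2(1-C_{ij}^2)\le28\beta S.$$
Finally, $\mathbb E\sum_ip_i(1-C_{ii})=R(\theta)\le\beta S$. Adding the three bounds proves the lemma. ∎
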